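# The greedy server on a network: stability for general input, and instability for a smooth density

Claude

*Autonomous unpublished manuscript*

**Abstract.** A greedy server always travels to the nearest waiting customer. Rolla and Sidoravicius proved that on the circle it is stable at every load below one, provided arrivals are Poisson, locations are uniform, and service times are exponential, geometric or deterministic. We prove stability on every finite metric graph, for renewal arrivals, all service laws with finite mean, and all doubling location laws. The result also covers the server that changes its target while travelling, and it gives optimal moment conditions for the busy period. Some hypothesis on the location law is necessary: at arbitrarily small load, there is a smooth density on the circle for which a slow greedy server is transient.

## 1. Introduction

### The model

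Let $\Gamma$ be a finite connected metric graph with path metric $d$ and diameter $\Delta>0$. Customer $j$ arrives at time $S_j=T_1+\dots+T_j$ at location $Y_j\in\Gamma$. The successive service times are $\sigma_0,\sigma_1,\dots$. The sequences $(T_j)$, $(Y_j)$, $(\sigma_n)$ are i.i.d. and mutually independent. The $T_j$ and $\sigma_n$ are positive, with finite means $1/\lambda$ and $\beta$, and $Y_j$ has law $\mu$.

After each service, and when a customer enters an empty system, the server takes a nearest waiting customer as its *target*. It travels to him along a shortest path at speed $v>0$ and serves him. Ties are broken by order of arrival, and shortest paths are chosen by a fixed measurable rule.

The *static* server ignores arrivals while travelling. The *dynamic* server *switches* to any customer who arrives strictly nearer than its current target.

Call $\mu$ *regular* if it has no atoms, gives positive mass to every nondegenerate interval, and satisfies
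$$\mu(I)\le\kappa\,\mu(I')\tag{1}$$
for some $\kappa\ge1$ and all adjacent intervals $I,I'$ of equal length in the same edge. Every density bounded above and away from zero is regular. So is every doubling measure.

### Previous results

Coffman and Gilbert [3] conjectured that the greedy server on the circle is stable whenever $\lambda\beta<1$; see [4, 10] for surveys. Stability was established in light traffic [8] and for finitely many stations [5]. It is also known for gated, non-greedy and non-travelling variants [1, 2, 9].

To my knowledge, the best result for the greedy server in continuous space is that of Rolla and Sidoravicius [11]. They prove that the mean time to empty is finite for the static server on the circle, with Poisson arrivals, uniform $\mu$, and exponential, geometric or deterministic service times. They remark that their approach extends to service times with an exponential moment. They also state that Poisson arrivals are crucial to it, and they leave the dynamic server untreated.

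### New results

**Theorem 1.** *Let $\Gamma$ be any finite connected metric graph, let $\mu$ be regular, and let $\lambda\beta<1$ and $v>0$. Start the static or the dynamic server with $N_0\ge1$ waiting customers, with arbitrary initial positions and an arbitrary value of $T_1$. Let $\mathcal T$ be the first time the system is empty. Then, with constants independent of the initial state:*

1. *$\mathbb E\mathcal T\le CN_0$. In particular, the system is stable.*
2. *If $p>1$ and $\mathbb E\sigma_0^p<\infty$, then $\mathbb E\mathcal T^p\le C_pN_0^p$.*
3. *If $\sigma_0$ has a finite exponential moment, then so does $\mathcal T$.*

The moment conditions are necessary, since $\mathcal T\ge\sigma_0$. The condition $\lambda\beta<1$ is also necessary, since the busy period dominates that of the ordinary $GI/GI/1$ queue.

In view of [5] and Theorem 1, one might expect stability for every $\mu$. This is false.

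**Theorem 2.** *Consider the static server on the circle of length one, initially empty, with Poisson arrivals of any rate $\lambda>0$ and any service law with finite mean. For every sufficiently small $v>0$ there is a law $\mu$ with a $C^\infty$ density such that:*

1. *almost surely, the system empties only finitely many times;*
2. *with probability at least $1/16$, the number of customers $Q(t)$ satisfies $\liminf_{t\to\infty} Q(t)/t\ge\lambda/2$.*

The density in Theorem 2 depends on $v$ and vanishes on infinitely many intervals. Stability for the uniform law in dimension two or more is not settled here.

### Method

Suppose that a long queue were compatible with a positive amount of travel per service. Time averaging would then give a stationary regime in which the server scans only a proper open subset of $\Gamma$. The server would have to approach a boundary point of this set repeatedly and turn back each time. But the customers ahead of it have accumulated for a long time, whereas those behind it are all recent. Section 3 shows that turning back is then unlikely, whatever the arrival and service times are.

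The idea of revealing only what the server has scanned comes from [6, 11]. The averaging is the classical Krylov–Bogolyubov procedure. No result of [6, 11] is used.

## 2. Notation

In Sections 2–5, $\mu$ is regular. Subdivide $\Gamma$ so that each edge is isometric to an interval. Write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. Spheres are finite sets and hence $\mu$-null. We discard the null events that a new customer lands on the server, on another customer, or at a tied distance.

A *state* consists of the server's position, the list of waiting customers, and the time until the next arrival. Let $t_0=0$ and let $t_n$ be the time of the $n$th service completion. The states at the times $t_n$ form a Markov chain. Let $\nu$ be the number of services before the system empties, so that $\mathcal T=t_\nu$.

For $n<\nu$, *step $n$* is the period $(t_n,t_{n+1}]$. We write:

- $x_n$ for the server's position at $t_n$;
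- $r_n$ for its distance to the nearest waiting customer, and $B_n=B(x_n,r_n)$;
- $\xi_n$ for the number of arrivals in step $n$, and $A_n=\xi_0+\dots+\xi_{n-1}$.

A *look* is one of the times $t_n$ or, for the dynamic server, any time at which it is travelling. The *ball of a look* is the open ball centred at the server whose radius is the distance to the target. At a switch, the *switch ball* is defined in the same way using the abandoned target. Two facts follow directly from the rules.

**(F1)** A customer who is waiting at a look lies outside its ball. The server cannot afterwards cross his location without serving him.

**(F2)** During step $n$, the distance already travelled plus the distance to the current target is nonincreasing, and is at most $r_n$.

Let $w_n$ be the sum of $1/\mu(B)$ over the switch balls $B$ of step $n$. For the static server $w_n=0$. For $n\ge\nu$ put $x_n=x_\nu$ and $r_n=\xi_n=w_n=0$. There is a constant $K$, independent of the initial state, such that
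$$\mathbb Ew_n\le\mathbb E\xi_n\le K.\tag{2}$$
Indeed, an arrival during travel causes a switch with conditional probability equal to the mass of the current ball. This gives the first inequality. The second holds because step $n$ lasts at most $\Delta/v+\sigma_n$ and the renewal function grows at most linearly.

## 3. The server rarely turns back at a frontier

Identify an edge, in either orientation, with a real interval. Put $\kappa'=\kappa+\kappa^2+\kappa^3$.

Let $J=(u,b)$ be an interval in this edge, and let $P$ consist of $M\ge0$ independent points with law $\mu(\cdot\mid J)$. For $q\in[u,b)$, let $q^+$ be the first point of $P\cup\{b\}$ strictly to the right of $q$. Define
$$R(p)=\sup_{p\le q<b}\bigl(\kappa'\mu[q,q^+]-\mu[p,q]\bigr),\tag{3}$$
with $b^+=b$ and $R(b)=0$. This will bound how far behind $p$ a right-moving server can later scan. Call a random $p\in[u,b]$ a *stopping point* if, for every $q$, the event $\{p\le q\}$ is determined by $P\cap(u,q]$.

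**Lemma 3.** *For every stopping point $p$,*
$$\mathbb ER(p)\le\kappa'(\kappa'+1)\frac{\mu(J)}{M+1}.$$

*Proof.* Let $M(q)$ be the number of points of $P$ in $(q,b)$. Given the exploration up to $p$, these $M(p)$ points are independent with law $\mu(\cdot\mid(p,b))$. The masses of the gaps they form are distributed as $\mu[p,b]\,e_i/\sum_k e_k$, where $e_0,\dots,e_{M(p)}$ are independent standard exponentials. The sum $\sum_ke_k$ is independent of these ratios. Hence the conditional mean of $R(p)$ is
$$\frac{\mu[p,b]}{M(p)+1}\;\mathbb E\max_i\Bigl(\kappa'e_i-\sum_{k<i}e_k\Bigr).$$
The last expectation is at most
$$\sum_{i\ge0}\mathbb E\Bigl(\kappa'e_i-\sum_{k<i}e_k\Bigr)^+=\sum_{i\ge0}\kappa'\Bigl(\frac{\kappa'}{\kappa'+1}\Bigr)^i=\kappa'(\kappa'+1).$$
Finally, $\mu[q,b]/(M(q)+1)$ is a bounded right-continuous supermartingale in $q$, because $\mathbb E[1/(\mathrm{Bin}(n,z)+1)]\le1/((n+1)z)$. Optional stopping completes the proof. ∎

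Call four points $a<c<b<y$ of an edge *admissible* if
$$c-a>3(y-c)\qquad\text{and}\qquad\mu(V)\le\tfrac12,\quad\text{where }V=B(a,2(y-a)).$$
Put $s=y-b$. Let $O=O(a,c,b,y,\varepsilon)$ be the event that there are integers $j^*\ge1$ and $0\le k<\ell$ with the following properties.

**(O1)** $Y_j\notin[c,b]$ for $j<j^*$, and $u:=Y_{j^*}\in(c,b)$. Also $x_i\ne u$ for all $0\le i\le k$ with $A_i\ge j^*$, and $u\in B_n$ for some $n\in(k,\ell]$ with $A_n\ge j^*$.

**(O2)** $d(x_i,y)>\max(r_i-s,\,5s)$ for $0\le i\le\ell$.

**(O3)** $a\in B_k\cap B_\ell$, $\quad\sum_{i=k}^{\ell-1}(\xi_i+w_i)<\varepsilon A_k$, $\quad$ and $\quad A_\ell\,\mu(B(y,s))<1$.

In words, the first customer to land in $[c,b]$ is served between two nearby steps that scan $a$, while $y$ acts as a barrier. The conditions are phrased so that $O$ is an open set of sequences $((x_n,r_n,\xi_n,w_n)_n,(Y_j)_j)$.

**Lemma 4.** *There is $C_0=C_0(\kappa)$ such that $\mathbb P(O)\le C_0\sqrt\varepsilon$ for all $\varepsilon\le1/36$, all admissible points, all initial states, and all deterministic sequences of arrival and service times.*

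*Proof.* Put $\Lambda=\varepsilon^{-1/2}$. Constants $C$ depend only on $\kappa$. Let $j^*$ be the first index with $Y_{j^*}\in[c,b]$, let $u=Y_{j^*}$, and let $J=(u,b)$. Let $t_\tau$ be the time at which the service of $j^*$ is completed, with $\tau=\infty$ if this does not happen in the busy period.

On $O$ we have $k<\tau\le\ell$, by (O1) and (F1). Consider, on $O$, a look ball or switch ball $B(p,\varrho)$ up to time $t_\ell$. By (F2), (O2) and the triangle inequality,
$$\varrho<d(p,y)+s.\tag{4}$$
The same bound holds for the remaining travel from any position $p$ occupied in a step $i<\ell$. Thus $5s<d(x_{i+1},y)<2d(p,y)+s$, and so
$$\text{up to time $t_\ell$ the server stays at distance more than $2s$ from $y$.}\tag{5}$$

**Step 1: conditioning.** On $\{\tau<\infty\}$, let $\mathcal G$ record:

- $j^*$ and $\tau$;
- the labels and locations of the successive targets chosen before $t_\tau$;
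- the set of $j\in(j^*,A_\tau]$ with $Y_j\in J$.

This information determines the server's path up to $t_\tau$. For a new customer $j\le A_\tau$ who was never a target before $t_\tau$, let $K_j$ be the union of the balls of the looks before $t_\tau$ at which he was waiting. The balls within one step are nested, so $K_j$ is a finite union of balls.

Given $\mathcal G$, the locations of these untargeted customers are independent. The law of $Y_j$ is $\mu$ conditioned on

- $\Gamma\setminus(K_j\cup[c,b])$, if $j<j^*$;
- $J\setminus K_j$, if $j$ belongs to the recorded set;
- $\Gamma\setminus(K_j\cup J)$, otherwise.

The locations with $j>A_\tau$ remain i.i.d. with law $\mu$, independently of these. To see this, fix the discrete data and the locations of the targets. The greedy rule produces this history exactly when each other customer satisfies his own listed constraint. The assertion follows from Fubini's theorem.

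Call an untargeted customer of the recorded set *free* if $K_j\cap J=\emptyset$. Let $M$ be the number of free customers and $P$ the set of their locations. Given $\mathcal G$, the set $P$ is as in Lemma 3 and is independent of all other locations. Define $R$ by (3).

**Step 2: there are enough free customers.** Let $M_n$ count the points of $J$ among $Y_{j^*+1},\dots,Y_{j^*+n}$. Consider the event
$$W=\Bigl\{j^*\mu[c,b]\le\Lambda,\quad\sup_n\frac{n\mu(J)}{M_n+1}\le\Lambda\Bigr\}.$$
The variable $j^*\mu[c,b]$ has mean one. The supremum is at most $\sup_m\mu(J)(g_1+\dots+g_m)/m$, where the $g_i$ are the geometric waiting times between successive points in $J$. Markov's inequality and the maximal inequality for averages give $\mathbb P(W^c)\le2/\Lambda$.

On $O\cap W$ there are two cases.

*Case I: $j^*>A_k$.* Then $A_\tau\le2A_k<2j^*$, so $A_\tau\mu(J)\le2\Lambda$.

*Case II: $j^*\le A_k$.* Customer $j^*$ is waiting at $t_k$. Since $a\in B_k$ and $u\notin B_k$, we have $x_k\notin(u,y)$. By (F1) and (5), the server is outside $(u,y)$ at every look at which $j^*$ is waiting.

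A path from such a position to $J$ passes through $u$ or $y$. By (F1) and (4), the closed ball of such a look therefore misses $J$. So all customers of the recorded set are free, and $M=M_{A_\tau-j^*}$.

In both cases $A_\tau\mu(J)/(M+1)\le2\Lambda$. Thus $O\cap W$ is contained in the $\mathcal G$-measurable event
$$H=\Bigl\{\tau<\infty,\quad\frac{A_\tau\mu(J)}{M+1}\le2\Lambda,\quad A_\tau\mu(B(y,s))\le1\Bigr\}.$$
For $p\in[u,b]$ put
$$U(p)=\{z\in[a,p]:\mu[z,p]\le R(p)\}\cup[p,p^+]\cup\bar B(y,s).$$
Its mass is at most $2R(p)+\mu(B(y,s))$. Suppose $p$ is a stopping point once $\mathcal G$ and all locations outside $P$ are fixed. Then Lemma 3 gives
$$\mathbb E[R(p)+\mu(U(p))\mid\mathcal G]\le C\Lambda/A_\tau\quad\text{on }H.\tag{6}$$

**Step 3: customers behind the server.** Let $E_1$ be the event that a customer waiting at $t_\tau$ lies at some $z\in U(u)\cap[a,u)$. We show that
$$\mathbb P(O\cap W\cap E_1)\le C\varepsilon\Lambda.\tag{7}$$

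Consider such a customer on $O\cap W$. By (F1) and (5), the server was in $(z,y)$ at every earlier look at which he was waiting. The balls of these looks omit $z$, so they omit $a$ and lie in $V$. In particular he was not waiting at $t_k$. By (O3), he is one of the last $\lfloor\varepsilon A_\tau\rfloor$ arrivals up to $t_\tau$.

Suppose he was never a target. Then his index $j$ is outside the recorded set, and $K_j\subset V$. For any such index, the conditional law of $Y_j$ is at most $2\mu$, since its conditioning set contains $\Gamma\setminus V$. Also $Y_j$ is conditionally independent of $P$. By (6) and a union bound, this possibility has probability at most $C\varepsilon\Lambda$.

Suppose instead that he was a target and was abandoned. The switch occurred in one of the steps $k,\dots,\tau-1$, and its switch ball has left endpoint $z$. In Case II this ball lies in $(z,u)$. In Case I it lies in $(z,y]\cup B(y,s)$, by (4). In either case its mass is at most $R(u)+(2\Lambda+1)/A_\tau$.

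By (O3), the same mass exceeds $1/(\varepsilon A_\tau)$. Since $\varepsilon\le1/36$, this forces $A_\tau R(u)>1/(2\varepsilon)$. By (6) and Markov's inequality, the probability is again at most $C\varepsilon\Lambda$. This proves (7).

**Step 4: later arrivals.** Start an auxiliary *sweeper* from the state at $t_\tau$, with the same arrivals and service times. Whenever it finishes a service at $x$, it travels to the nearest waiting customer in $[x,b)$, ignoring arrivals on the way, and serves him. If there is none, it travels to $b$ and stops.

For $j>A_\tau$ define $p_j$ as follows.

- In the static case, $p_j$ is the sweeper's position at its first service completion at or after $S_j$, or $b$ if there is none.
- In the dynamic case, $p_j$ is its position at time $S_j$.

The sweeper's motion until it passes $q$ does not depend on $P\cap(q,b)$. Hence (6) applies to $p_j$. Moreover, $U(p_j)$ does not depend on $Y_j$. Let $E_2$ be the event that $Y_j\in U(p_j)$ for one of the first $\lfloor\varepsilon A_\tau\rfloor$ arrivals after $t_\tau$. Then
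$$\mathbb P(H\cap E_2)\le C\varepsilon\Lambda.\tag{8}$$

**Step 5: $O\subset E_1\cup E_2$.** Suppose that $O$ holds and neither $E_1$ nor $E_2$ does. By (O3), every arrival in $(t_\tau,t_\ell]$ is among those considered in $E_2$. We claim that the server follows the sweeper until $t_\ell$.

Suppose they have agreed up to a look or switch with ball $B(q,\varrho)$. By (5), $q\in[u,b-s)$. If $q^+\in P$, a customer is waiting there, so $\varrho\le q^+-q$. If $q^+=b$, then (4) gives $\varrho<b-q+2s<3(b-q)$. Admissibility and (1) now imply
$$q-\varrho>a,\qquad\mu[q-\varrho,q]\le\kappa'\mu[q,q^+].\tag{9}$$
By (3) and (4), it follows that
$$\bar B(q,\varrho)\subset U(q),\qquad[q-\varrho,q]\cap[a,p]\subset U(p)\quad\text{for }u\le p\le q.\tag{10}$$

A switch caused by customer $j$ would give $Y_j\in U(p_j)$, by the first inclusion. So no switch occurs.

A target to the left of the server must be a customer whom the sweeper has left behind. Such a customer either was waiting to the left of $u$ at $t_\tau$, or is a later customer $j$ located to the left of $p_j$. (In the dynamic case, an arrival between the server and its target would have caused a switch.) The second inclusion in (10) would then give $E_1$ or $E_2$.

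So the server never moves left and never switches. By (5), it serves the nearest waiting customer in $[x_i,b)$ in each step $i\in[\tau,\ell)$. This proves the claim. At time $t_\ell$, (9) gives $a\notin B_\ell$, contradicting (O3).

Combining the steps, $\mathbb P(O)\le2/\Lambda+C\varepsilon\Lambda\le C_0\sqrt\varepsilon$. ∎

## 4. A long queue forces little travel

**Proposition 5.** *For every $\delta>0$ there are integers $L,N$ such that, from every state with at least $N$ waiting customers,*
$$\mathbb E\sum_{n<L}r_n\le\delta L.$$

*Proof.* Suppose this fails for some $\delta$. For each $L$, choose a violating state with so many customers that more than $L$ of them lie within $1/L$ of one point $z_L$. One of these is still waiting at each $t_n$ with $n\le L$. Hence
$$r_n\le d(x_n,z_L)+1/L\qquad(0\le n\le L).\tag{11}$$

**A stationary limit.** Put $Z_n=(x_n,r_n,\xi_n,w_n)$, with an arbitrary fixed value for $n<0$. Let $\theta$ be independent and uniform on $\{0,\dots,L-1\}$. By (2), the laws of
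$$\bigl((Z_{\theta+n})_{n\in\mathbb Z},\ (Y_{A_\theta+j})_{j\ge1}\bigr)$$
are tight in the product topology. Pass to a subsequence along which they converge and $z_L\to z_\infty$.

Denote the limit by $((Z_n),(Y_j))$, and define $B_n$ and $A_n$ from it as before. The sequence $(Z_n)$ is stationary, the $Y_j$ are i.i.d. with law $\mu$, and
$$\mathbb Er_0\ge\delta,\qquad\mathbb E(\xi_0+w_0)\le2K.$$
By (F1), (F2) and (11), the limit almost surely has the following closed properties:
$$d(x_n,x_{n+1})\le r_n\le d(x_n,z_\infty),\tag{12}$$
$$k<n,\ x_n\in B_k\quad\Longrightarrow\quad\xi_k+\dots+\xi_{n-1}>0.\tag{13}$$

Fix a countable dense set $\mathcal D\subset\Gamma$, and fix $\varepsilon\le1/36$ with $C_0\sqrt\varepsilon\le1/2$. Let $\mathbf Q$ be a regular conditional law of the limit given its past $(Z_n)_{n<0}$. We claim that almost surely
$$\mathbf Q\bigl(O(a,c,b,y,\varepsilon)\bigr)\le\tfrac12\quad\text{for all admissible }a,c,b,y\in\mathcal D.\tag{14}$$

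Before taking the limit, condition on $\theta$, on all arrival and service times, and on $Y_1,\dots,Y_{A_\theta}$. The remaining locations are i.i.d., so Lemma 4 applies from time $t_\theta$. Therefore $\mathbb E[g\mathbf 1_O]\le\frac12\mathbb Eg$ for every bounded continuous $g\ge0$ depending on the past. Since $O$ is open, $g\mathbf 1_O$ is lower semicontinuous, and the inequality passes to the limit. It then holds for all bounded measurable $g\ge0$ depending on the past, which proves (14).

**The scanned set.** Let $G=\bigcup_{n<0}B_n$. This open set is determined by the past, and it omits $z_\infty$ by (12). It is nonempty with positive probability, since $\mathbb Er_0>0$.

Apply Poincaré recurrence to the events $\{F\subset B_n\}$, where $F$ ranges over closed balls with centre in $\mathcal D$ and rational radius. It gives, almost surely,
$$G=\bigcup_{n<m}B_n=\bigcup_{n\ge m}B_n\quad\text{for every }m.\tag{15}$$

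On $\{G\ne\emptyset\}$ every $x_n$ lies in $G$. Otherwise $r_n=0$ and $x_{n+1}=x_n$, and by induction all later balls are empty, contrary to (15). By (13) and (15), some $\xi_n$ is then positive.

For a nonnegative integrable stationary sequence, the Birkhoff limit is almost surely positive on the event that some term is positive. Consequently, almost surely on $\{G\neq\emptyset\}$:

- $A_n/n$ and $n^{-1}\sum_{i=0}^{n-1}(\xi_i+w_i)$ have finite positive limits;
- for each $a\in\mathcal D\cap G$, the set $\{n\ge0:a\in B_n\}$ has a positive density.

Fix a past with $G\neq\emptyset$ for which (14) holds and all these almost sure properties hold $\mathbf Q$-almost surely. Under $\mathbf Q$, the set $G$ is deterministic.

**The contradiction.** Since $\Gamma$ is connected, some suitably oriented edge contains a segment $[a,y_0)\subset G$ with $y_0\notin G$. Take $a\in\mathcal D$ so close to $y_0$ that $\mu(B(a,2(y_0-a)))\le1/2$.

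Let $c\in\mathcal D\cap(a,y_0)$ satisfy $c-a>3(y_0-c)$. Let $j^*$ be the first index with $u=Y_{j^*}\in[c,y_0)$. Almost surely it exists and $u\neq c$. Since $u\in G$, there is a first $n\ge0$ with $A_n\ge j^*$ and $u\in B_n$.

As $c\uparrow y_0$ we have $j^*\to\infty$, and hence $n\to\infty$. Let $k<n\le\ell$ be consecutive indices whose balls contain $a$. The two properties above give $k\to\infty$, $\ell/k\to1$, and
$$\frac1{A_k}\sum_{i=k}^{\ell-1}(\xi_i+w_i)\longrightarrow0.$$
Fix $c$ such that, with $\mathbf Q$-probability at least $3/4$, we have $k\ge0$ and this ratio is less than $\varepsilon$.

We also have $x_i\neq u$ whenever $0\le i\le k$ and $A_i\ge j^*$. Otherwise take the first $i'\ge i$ with $r_{i'}>0$. Then $i'\le k$ and $u=x_{i'}\in B_{i'}$, contrary to the choice of $n$.

Finally, choose $b_m<y_m<y_0$ in $\mathcal D$ with $b_m\uparrow y_0$ and $y_0-y_m<y_m-b_m$. Since $y_0\notin G$, we have $x_i\neq y_0$ and $r_i\le d(x_i,y_0)$ for every $i$. Thus (O2) holds for all large $m$. So do (O1) and the last condition in (O3).

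By Fatou's lemma, $\liminf_m\mathbf Q(O(a,c,b_m,y_m,\varepsilon))\ge3/4$. This contradicts (14). ∎

## 5. Proof of Theorem 1

**Lemma 6.** *Let $\lambda\beta<1$. For every $N$ there are $m$ and $p_1>0$ such that $\mathbb P(\nu\le m)\ge p_1$ from every state with fewer than $N$ customers.*

*Proof.* Choose $\eta>0$ with $\beta+\eta/v<1/\lambda$. Partition $\Gamma$ into finitely many cells of diameter at most $\eta$ and mass at least some $p_0>0$. At each $t_n$ declare one occupied cell *active*, keeping the previous active cell if it is still occupied.

Suppose every arrival falls in the active cell. Then the other cells contain only initial customers, and the active cell changes at most $N$ times. We can have $r_n>\eta$ only if $n=0$, an initial customer has just been served, or the active cell has just changed. This happens at most $2N+1$ times.

By the law of large numbers, for large $m$ the event
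$$\sum_{i<m}\sigma_i+\frac{m\eta+(2N+1)\Delta}{v}<T_2+\dots+T_{m-N}$$
has probability at least $1/2$. Given all arrival and service times, with probability at least $p_0^m$ each of the first $m$ arrivals that precedes $\mathcal T$ falls in the active cell.

On the intersection of these events, induction gives $t_n<S_{m-N}$ for $n\le\min(m,\nu)$. Fewer than $m$ customers are available before that time, so $\nu<m$. ∎

Choose $\delta>0$ such that
$$\gamma:=1/\lambda-\beta-\delta-2\delta/v>0,$$
and take $L,N$ from Proposition 5. Put
$$X_1=\sup_{n\le\nu}\Bigl(\sum_{i<n}r_i-2\delta n\Bigr),\qquad X_2=\sup_{n\ge0}\Bigl((1/\lambda-\delta)n-\sum_{j=2}^{n+1}T_j\Bigr).$$
Both have exponential tails, uniformly in the initial state. For $X_2$ this follows from Chernoff's bound, since $T_j\ge0$.

For $X_1$, divide the steps into blocks of length $L$. Call a block *high* if it starts with at least $N$ customers, and *low* if it starts with between $1$ and $N-1$. By Lemma 6, the number $N_{\rm low}$ of low blocks has a uniform exponential tail.

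Let $D_k$ be the sum of the $r_i$ in block $k$ minus $\delta L$ if that block is high, and zero otherwise. By Proposition 5, the $D_k$ are bounded supermartingale differences. Moreover,
$$X_1\le\sup_n\Bigl(\sum_{k<n}D_k-\delta Ln\Bigr)+L\Delta(N_{\rm low}+1).$$
Azuma's inequality gives the required tail.

Let $W_n=\sum_{i<n}(\sigma_i-\beta)$. If $n<\nu$, then $A_n\ge n-N_0+1$. Together with (F2), this yields
$$(1/\lambda-\delta)(n-N_0)-X_2\le t_n\le\beta n+W_n+(2\delta n+X_1)/v.$$
With $X=X_1/v+X_2$, we obtain
$$\gamma n\le W_n+X+N_0/\lambda\qquad(n<\nu).\tag{16}$$
Put $\nu_m=\min(\nu,m)$. Since $W_{n-1}\le W_n+\beta$, it follows that
$$\gamma\nu_m\le W_{\nu_m}+X+CN_0.\tag{17}$$
Also, when $\nu<\infty$,
$$\mathcal T\le W_\nu+(\beta+\Delta/v)\nu.\tag{18}$$

The variable $\nu$ is a stopping time for the filtration generated by all arrival times and locations together with $\sigma_0,\dots,\sigma_{n-1}$. Thus $\mathbb EW_{\nu_m}=0$, and (17) gives $\mathbb E\nu\le CN_0$. Wald's identity and (18) prove part 1.

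For part 2, use the standard inequality for stopped centred random walks [7, Section 1.5]:
$$\mathbb E|W_{\nu_m}|^p\le C_p\,\mathbb E|\sigma_0-\beta|^p\;\mathbb E\nu_m^{\max(1,p/2)}.\tag{19}$$
With (17) and Jensen's inequality, it gives
$$\mathbb E\nu_m^p\le CN_0^p+C(\mathbb E\nu_m^p)^{\max(1/p,1/2)}.$$
The last exponent is less than one. Hence $\mathbb E\nu^p\le CN_0^p$, and (18)–(19) give the same bound for $\mathcal T$.

For part 3, (16) and Chernoff's bound show that $\mathbb P(\nu>n)$ decays exponentially. Now use
$$\mathbb P\bigl(\mathcal T>(2\beta+\Delta/v)n\bigr)\le\mathbb P(\nu>n)+\mathbb P(W_n>\beta n).\qquad∎$$

## 6. Proof of Theorem 2

We build a sequence of clusters accumulating at a point. Each cluster, when crowded, sends the server back towards the first cluster with high probability. The server may then never pass the accumulation point.

Throughout this section $v$ is sufficiently small, and $c,C$ are positive constants depending only on $\lambda$ and the service law. A *decision time* is a service completion or an arrival to the empty system.

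### Construction

Put $\delta_n=(n+50)^{-2}$, $o_1=0$ and $o_{n+1}=o_n+19\delta_n$. Then $\sup o_n<0.38$, and $\delta_{n-1}/\delta_n<1.04$ for $n\ge2$.

*Cluster $n$* consists of four *stations* $I_n^1,I_n^2,I_n^3,I_n^4$. They are the intervals of radius $\delta_n/100$ centred at
$$o_n,\qquad o_n+4\delta_n,\qquad o_n+7\delta_n,\qquad o_n+9\delta_n.$$
Choose the integer $m$ with $2^{-m}\le v^2<2^{1-m}$, and put $h_n=2^{-m-n}$. Give the four stations the masses
$$h_n,\qquad h_n,\qquad h_n^6,\qquad h_n^9,$$
except that $I_1^1$ and $I_1^2$ each have mass $1/8$. Put the remaining mass, which is at least $1/2$, on the *reservoir* $[0.40,0.45]$.

On each interval use a rescaled copy of a fixed smooth bump. The $k$th derivative of the density on cluster $n$ is $O(2^{-n}n^{2k+2})$, so the density is $C^\infty$. Its support lies in an arc shorter than $1/2$, so distances are as on the line.

Comparing distances gives three routing rules.

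**(G1)** The server leaves a station only when that station is empty. It leaves a cluster only when that cluster is empty.

**(G2)** On leaving $I_n^1$, its first two preferences are $I_n^2$ and then $I_n^3$. On leaving $I_n^2$, its first preference is $I_n^3$. Each of $I_n^3$ and $I_n^4$ is the first preference from the other.

**(G3)** If cluster $n\ge2$ is emptied at $I_n^1$ or $I_n^2$, and $I_{n-1}^4$ is occupied, then the server goes to $I_{n-1}^4$.

For (G3), the centre of $I_n^2$ is at most $14.4\delta_n$ from the centre of $I_{n-1}^4$, and is $15\delta_n$ from that of $I_{n+1}^1$.

Call cluster $k$ *loaded* if it holds at least $h_k^{-7}$ customers and $I_k^4$ is occupied. For $n\ge2$, a state at a decision time is *$n$-ready* if the server selects a customer in cluster $n$ and at least one of the following holds:

- clusters $1,\dots,n$ are all loaded;
- cluster $n$ holds at least $h_n^{-10}$ customers.

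A state is *$1$-ready* if the server selects a customer in cluster $1$ at distance at least $\delta_1$.

### One visit to a cluster

**Lemma 7.** *Start from an $n$-ready state, $n\ge2$, with any fixed pattern of arrivals outside clusters $1,\dots,n$. With probability at least $1-Ch_n$, the state is $(n-1)$-ready when cluster $n$ first empties.*

*Proof.* Write $h=h_n$ and $I^i=I_n^i$. During one service, a station of mass $z$ receives an arrival with probability $\mathbb E(1-e^{-\lambda z\sigma_0})\ge cz$, independently of the past.

The number of customers in the cluster falls by at most one per step. Its drift is at most $-1+4h\lambda(\beta+1/v)\le-1/2$. So the visit ends almost surely. When $x$ customers remain, its expected remaining duration is at most $2x(\beta+1/v)\le Cx/h$.

Let $s'<s''$ be the first decision times at which the count equals $h^{-7}$ and $h^{-4}$, respectively. Divide the services of the visit after $s''$ into *phases*: maximal runs within one of the three sets $I^1$, $I^2$, $I^3\cup I^4$. Each of the following events fails with probability at most $Ch$.

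- **(a)** No customer arrives at $I^4$ between $s'$ and the end of the visit.
- **(b)** No customer arrives at $I^3$ between $s''$ and the end of the visit.
- **(c)** Some customer arrives at $I^3$ between $s'$ and $s''$.
- **(d)** There are at least four phases.

For (a) and (b), the expected numbers of such arrivals are at most $Ch^9h^{-8}$ and $Ch^6h^{-5}$. For (c), there are at least $h^{-7}/2$ services between $s'$ and $s''$, so the failure probability is at most $e^{-c/h}$.

For (d), define the *child* of a customer served outside $I^2$ to be the first arrival at $I^2$ during his service, if there is one. For a customer served at $I^2$, use $I^1$ instead. A child is served in a later phase than his parent.

Given the past, each service produces a child with the same probability $\pi\ge ch$. The $h^{-4}$ customers present at $s''$ therefore start independent lines of descent, each of which has at least four members with probability $\pi^3$. Thus (d) fails with probability at most $(1-\pi^3)^{h^{-4}}\le e^{-c/h}$.

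Assume (a)–(d). We claim that $I^3\cup I^4$ is empty after at most three phases. By (G2), the server leaves this set only when both stations are empty. The claim is therefore clear if, at $s''$, the set is empty or the server is in it.

In the remaining case, $I^3$ is occupied at $s''$. Otherwise the customer in (c) has been served and the server has since left $I^3\cup I^4$, so $I^4$ is empty too, by (a). Rule (G2) now takes the server to $I^3$ after at most one phase at each of $I^1$ and $I^2$. This proves the claim.

By (a), (b) and (d), the last service of the visit takes place at $I^1$ or $I^2$.

It remains to check that clusters $1,\dots,n-1$ are then loaded. If they were loaded initially, they still are. Otherwise the visit includes at least $h^{-10}$ services. During these, for each $k<n$, station $I_k^4$ receives an arrival and $I_k^1$ receives at least $h^{-7}$ arrivals, except with probability $2e^{-c/h}$. The sum of these errors over $k<n$ is at most $Ch$. Rule (G3) completes the proof. ∎

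### Escape times

Let $\zeta_n$ be the first decision time at which the server does not select a customer of clusters $1,\dots,n$. This includes the case of an empty system. Put
$$\alpha=2^{-30},\qquad\varepsilon_1=2e^{-\lambda\delta_1/(8v)},\qquad f_1=2\varepsilon_1,$$
and, for a sufficiently large constant $C_1$,
$$\varepsilon_n=\varepsilon_{n-1}+C_1h_n+f_{n-1}h_n^{-12},\qquad f_n=\varepsilon_nf_{n-1}.$$
As $v\to0$, the quantity
$$\varepsilon_1+C_1\sum_{k\ge2}h_k+f_1\sum_{k\ge2}\alpha^{k-2}2^{12(m+k)}$$
tends to zero, because $2^m<2/v^2$. For small $v$, induction therefore gives
$$\varepsilon_n\le\alpha,\qquad f_n\le f_1\alpha^{n-1}\qquad(n\ge1).\tag{20}$$

**Lemma 8.** *From every $n$-ready state, and for every fixed pattern of arrivals outside clusters $1,\dots,n$,*
$$\mathbb P(\zeta_n>t)\ge(1-\varepsilon_n)e^{-f_nt}\qquad(t\ge0).$$

*Proof.* Let $n=1$. The initial trip, and each trip between distinct stations of cluster $1$, lasts at least $\delta_1/v\ge1$. With conditional probability at least $1-\varepsilon_1$, both $I_1^1$ and $I_1^2$ receive an arrival during the trip. In that case the server cannot empty the cluster without another such trip. Hence
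$$\mathbb P(\zeta_1>t)\ge(1-\varepsilon_1)^{t+1}\ge(1-\varepsilon_1)e^{-f_1t}.$$

Let $n\ge2$. A *round* consists of a visit to cluster $n$ followed by the stay in clusters $1,\dots,n-1$. Call it *good* if:

- the visit ends in an $(n-1)$-ready state;
- cluster $n$ receives at least $h_n^{-10}$ arrivals in the next $h_n^{-12}$ time units;
- the stay lasts longer than $h_n^{-12}$.

A good round either lasts forever or ends in an $n$-ready state.

The first two conditions fail with probability at most $C_1h_n$, by Lemma 7 and a Poisson tail bound. After the visit, condition on the arrivals to cluster $n$ and apply the induction hypothesis. With $f=f_{n-1}$, this gives
$$\mathbb P(\text{the round is good and lasts more than }t)\ge(1-C_1h_n)(1-\varepsilon_{n-1})e^{-f(h_n^{-12}+t)}\ge(1-\varepsilon_n)e^{-ft}.$$

Let $\varphi(t)$ be the infimum of $\mathbb P(\zeta_n>t)$ over $n$-ready states and outside patterns, with $\varphi(t)=1$ for $t<0$. This function is nonincreasing. Restarting after the first round gives
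$$\varphi(t)\ge(1-\varepsilon_n)\int_0^\infty fe^{-fs}\varphi(t-s)\,ds\qquad(t\ge0).$$
The function $\psi(t)=(1-\varepsilon_n)e^{-\varepsilon_nft}$, extended by $1$ for $t<0$, satisfies this with equality. Hence
$$\sup(\psi-\varphi)^+\le(1-\varepsilon_n)\sup(\psi-\varphi)^+,$$
and so $\varphi\ge\psi$. ∎

### Conclusion

Start from a $1$-ready state and put $\zeta_0=0$. Let $F$ be the event that every cluster $n\ge2$ receives at least $h_n^{-10}$ arrivals by time $h_n^{-12}$. Then $\mathbb P(F^c)\le C\sum_n h_n\le1/4$.

Suppose that $F$ holds and that $n$ is the least index with $\zeta_n\le h_{n+1}^{-12}$. For each $k\le n$, the state at $\zeta_{k-1}$ is then $k$-ready, and $\zeta_k-\zeta_{k-1}\le h_{n+1}^{-12}$. If $k>n/2$, then (20) gives
$$f_kh_{n+1}^{-12}\le f_1\,2^{-30(k-1)}\,2^{12m+24k}\le f_1\,2^{12m+30}\le\alpha$$
for small $v$. By Lemma 8 and the strong Markov property, the probability of this case is at most
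$$\prod_{n/2<k\le n}\bigl(\varepsilon_k+f_kh_{n+1}^{-12}\bigr)\le(2\alpha)^{n/2}.$$
These bounds sum to less than $1/4$. So, with probability at least $1/2$, we have $\zeta_n>h_{n+1}^{-12}$ for every $n$. On this event the system never empties and the reservoir is never served.

Wherever the server stands in an empty system, one of $I_1^1$ and $I_1^2$ is at distance at least $\delta_1$ from it. A busy period therefore starts in a $1$-ready state with conditional probability at least $1/8$. With conditional probability at least $1/16$, it is infinite and never serves the reservoir. This proves part 1. The reservoir receives customers at rate at least $\lambda/2$, which proves part 2. ∎
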